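\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{Bootstrap percolation on the odd graph and the middle layers graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $r$-neighbour bootstrap percolation a vertex becomes infected as soon as $r$ of its neighbours are. The critical probability $p_c(G,r)$ is the density at which a random initial set infects all of $G$ with probability one half. We study this process on the odd graph $O_n$, that is, the Kneser graph $K(2n+1,n)$, and on the middle layers graph $M_n$. For every fixed $r\ge2$ we determine $\log(1/p_c)$ up to a constant factor: on both graphs it has order $n^{\alpha}(\log n)^{2(1-\alpha)/3}$, where $\alpha=1/4^{r-1}$. On the hypercube the order is $n^{1/2^{r-1}}$, by a recent theorem of Chen and Yang. Thus the universality which these graphs are known to exhibit under the majority rule fails for every fixed threshold $r\geq 2$. We also show that on the permutahedron the order is $(n\log n)^{1/2^{r-1}}$.
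\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Motivation}
Bootstrap percolation goes back to work of Chalupa, Leath and Reich \cite{CLR} on disordered magnets, and is one of the simplest models of nucleation and growth. Let $G=(V,E)$ be a graph, let $r\in\mathbb N$, and let $A_0=A\subseteq V$ be a set of \emph{infected} vertices. The \emph{$r$-neighbour process} is given by
\[
A_j:=A_{j-1}\cup\{v\in V: |N(v)\cap A_{j-1}|\ge r\},\qquad [A]:=\bigcup_{j\ge0}A_j,
\]
and $A$ \emph{percolates} if $[A]=V$. Let $\mathbf A_p$ contain each vertex independently with probability $p$. The \emph{critical probability} is
\[
p_c(G,r):=\inf\{p:\prob{\mathbf A_p\text{ percolates}}\ge1/2\}.
\]

For grids of fixed dimension, the asymptotics of $p_c$ were found in a line of work which includes \cite{AL,Hol,BBDM}. In high dimension the basic example is the hypercube $Q^n$. Balogh and Bollob\'as \cite{BB} showed that $p_c(Q^n,2)=\Theta(n^{-2}2^{-2\sqrt n})$. Balogh, Bollob\'as and Morris \cite{BBM} found the leading constant, and Kang, Missethan and Schmid \cite{KMS} determined the order of $p_c$ for $r=2$ on Hamming graphs. Very recently Chen and Yang \cite{CY} proved, as conjectured in \cite{BBM}, that for every fixed $r\geq 2$
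\begin{equation}\label{eq:CY}
p_c(Q^n,r)=\exp\bigl(-\Theta(n^{1/2^{r-1}})\bigr).
\end{equation}

All of these graphs are Cartesian products, and it is natural to ask which high-dimensional graphs without a product structure behave in the same way. There are three standard examples. The \emph{odd graph} $O_n$ has the $n$-subsets of $[2n+1]$ as vertices, with disjoint sets adjacent. The \emph{middle layers graph} $M_n$ is the subgraph of $Q^{2n+1}$ induced by the sets of sizes $n$ and $n+1$. The \emph{permutahedron} $\Pi_n$ is the Cayley graph of $S_{n+1}$ generated by the adjacent transpositions.

For the \emph{majority} rule, where $r$ is half the degree, Collares, Erde, Geisler and Kang \cite{CEGK1,CEGK2} proved a universality theorem. All three graphs have critical probability $\frac12-(\frac12+o(1))\sqrt{(\log n)/n}$, just as the hypercube does \cite{BBMmaj}. For fixed $r$ much less is known. Mohammadian, Rezaie Zareie and Tayfeh-Rezaie \cite{MRT} recently found the minimum size of a percolating set in $O_n$ and $M_n$ when $r=2$, confirming a conjecture from \cite{GPTVV}. To our knowledge, the order of $\log p_c$ was open on all three graphs for every fixed $r\ge2$. We determine it.

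\subsection{Main results and key proof techniques}
Logarithms are natural, and \emph{whp} means with probability tending to one as $n\to\infty$.

\begin{thm}\label{thm:main}
Fix $r\ge2$, and set
\[
\alpha:=\frac1{4^{r-1}},\qquad \Lambda:=n^{\alpha}(\log n)^{2(1-\alpha)/3}.
\]
There are constants $C,c>0$, depending only on $r$, such that the following hold for the $r$-neighbour process on $O_n$ and on $M_n$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le e^{-C\Lambda}$, then whp $\mathbf A_p$ does not percolate.
\item If $p\ge e^{-c\Lambda}$, then whp $\mathbf A_p$ percolates.
\end{enumerate}
\end{thm}

For example,
\[
p_c(O_n,2)=\exp\bigl(-\Theta(n^{1/4}(\log n)^{1/2})\bigr),\qquad
p_c(O_n,3)=\exp\bigl(-\Theta(n^{1/16}(\log n)^{5/8})\bigr).
\]
So threshold $r$ on the odd graph gives the same power of $n$ as threshold $2r-1$ on the hypercube, together with a logarithmic factor which has no counterpart in \eqref{eq:CY}. The permutahedron, on the other hand, follows the hypercube once $n$ is replaced by the logarithm of the number of vertices.

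\begin{thm}\label{thm:perm}
For each fixed $r\ge2$, statements (a) and (b) of Theorem~\ref{thm:main} hold on $\Pi_n$ with $\Lambda:=(n\log n)^{1/2^{r-1}}$.
\end{thm}

For the lower thresholds we merge groups of initially infected vertices until a group of critical size appears, and we count groups according to their last merge. For $r=2$ this is the approach of \cite{AL,BB,KMS}. From Chen and Yang \cite{CY} we take the idea of attaching to each group a nested sequence of sets, closed at different thresholds, and of using their differences to count the positions at which a smaller group can join a larger one. Our proofs are self-contained. They recover \eqref{eq:CY}, and we claim no novelty for that case.

We build the nested sets from the polynomial spaces of Hambardzumyan, Hatami and Qian \cite{HHQ}, which were applied to $M_n$ in \cite{MRT}. Two further ingredients are needed to reach the right exponents. First, we give the two layers of $M_n$ separate thresholds and lower them one at a time. This produces $2r-2$ scales, where the hypercube has $r-1$. At every other scale we have to keep track of both possible layers at once. Second, we prove a growth inequality for the dimensions of the polynomial spaces (Lemma~\ref{lem:growth}). It loses a logarithmic factor at the even scales and only a constant at the odd ones.

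For the upper thresholds we grow an infected face by freeing its coordinates sequentially, as in \cite{BB,BBM,KMS,CY}. The faces of $M_n$ have two shape parameters. By passing through very unbalanced faces we gain exactly the logarithmic factors that are lost in the growth inequality.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains notation and deterministic facts. We prove the lower thresholds in Section~\ref{sec:lower} and the upper thresholds in Section~\ref{sec:upper}. The auxiliary results used there are proved in Sections~\ref{sec:auxlower} and~\ref{sec:auxupper}, respectively. Section~\ref{sec:discussion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
The threshold $r\ge2$ is fixed throughout. We identify the vertices of $Q^D$ with the subsets of $[D]$. The \emph{direction} of an edge is the element in which its ends differ. A vertex of $M_n$ is \emph{upper} if it has size $n+1$ and \emph{lower} if it has size $n$.

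A \emph{host} is a graph $\Gamma$ which is either $Q^D$ or $M_n$; in the second case we put $D:=2n+1$. The \emph{symmetries} of $Q^D$ are its translations, and those of $M_n$ are the permutations of $[D]$. In both cases each orbit of the symmetries contains at least half of the vertices.

\subsection{Deterministic bootstrap percolation with two thresholds}
A \emph{type} is an integer-valued function on $V(\Gamma)$ which is invariant under the symmetries. A type on $Q^D$ is just an integer. On $M_n$ we write $(a,b)$ for the type with value $a$ at upper vertices and $b$ at lower vertices. Types are added and compared pointwise.

\begin{definition}
Let $\tau\ge0$ be a type. A set $S\subseteq V(\Gamma)$ is \textbf{$\tau$-closed} if every $v\notin S$ has at most $\tau(v)$ neighbours in $S$. The smallest $\tau$-closed set containing $S$ is denoted by $\cl S\tau$.
\end{definition}

The next lemma is immediate from the definition. Its first part shows that $\cl S\tau$ exists.

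\begin{lem}\label{lem:closed}
\begin{enumerate}[label=(\alph*)]
\item An intersection of $\tau$-closed sets is $\tau$-closed.
\item The union of a $\tau$-closed set and a $\sigma$-closed set is $(\tau+\sigma)$-closed.
\item A union of $\tau$-closed sets at pairwise distance at least three is $\tau$-closed.
\end{enumerate}
\end{lem}

For $j\ge0$ define a set of types $\T_j$, and define the number of scales $d$, by
\[
\begin{array}{lll}
\T_j:=\{j\},& d:=r-1&\text{if }\Gamma=Q^D,\\[2pt]
\T_j:=\{(\lceil j/2\rceil,\lfloor j/2\rfloor),(\lfloor j/2\rfloor,\lceil j/2\rceil)\},\quad& d:=2r-2\quad&\text{if }\Gamma=M_n.
\end{array}
\]
If $j<s$, then $\sigma\le\tau$ for all $\sigma\in\T_j$ and $\tau\in\T_s$. The only member of $\T_d$ is the constant $r-1$, and $[A]=\cl A{r-1}$.

The other two graphs reduce to hosts. Sending a permutation to its set of inversions embeds $\Pi_n$ in $Q^D$ with $D=\binom{n+1}2$. For the odd graph, let $\psi:V(M_n)\to V(O_n)$ fix each lower vertex and complement each upper vertex. This map is two-to-one, and it maps the neighbourhood of $v$ bijectively onto that of $\psi(v)$. Induction on the rounds gives
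\begin{equation}\label{eq:cover}
[\psi^{-1}(A)]=\psi^{-1}([A])\qquad\text{for all }A\subseteq V(O_n).
\end{equation}

\subsection{Faces of the middle layers graph}\label{sec:faces}
For $k,\ell\ge1$ let $G(k,\ell)$ be the inclusion graph between the $k$-subsets (upper vertices) and the $(k-1)$-subsets (lower vertices) of a set of size $k+\ell-1$. It is connected, its upper vertices have degree $k$, and its lower vertices have degree $\ell$. It has
\[
N(k,\ell):=\binom{k+\ell}{k}\ge\max\bigl\{k+\ell,\ 2^{\min\{k,\ell\}}\bigr\}
\]
vertices, and $M_n=G(n+1,n+1)$. A \emph{face} is obtained by declaring some elements present and some absent. Each present element lowers $k$ by one, and each absent element lowers $\ell$ by one.

We will use the estimate
\begin{equation}\label{eq:third}
N(k',\ell')\ge N(k,\ell)^{1/9}\qquad\text{if }k'\ge k/3\text{ and }\ell'\ge\ell/3.
\end{equation}
To see it, assume by symmetry that $k\le\ell$. Then $N(k,\ell)\le(e(1+\ell/k))^k\le(1+\ell/k)^{3k}$. Since $x\log(1+y/x)$ increases in both variables, $N(k',\ell')\ge(1+\ell'/k')^{k'}\ge(1+\ell/k)^{k/3}$.

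\section{The lower threshold: Proof of Theorems \ref{thm:main}(a) and \ref{thm:perm}(a)}\label{sec:lower}

In this section and in Section~\ref{sec:auxlower}, $\Gamma$ is a host with vertex set $V$. We fix a constant $K\ge2^d$, let $L$ be sufficiently large in terms of $r$ and $K$, and assume that
\[
D\le L^K.
\]
The initial density will be about $e^{-L}$. Set
\[
\eps:=\frac1{2^{d+4}d},\qquad c_0:=\frac1{32(16K+1)(K+1)},\qquad\delta:=\frac{c_0\eps}{3r}.
\]
Let $\lambda_j:=\log L$ if $\Gamma=M_n$ and $j$ is even, and let $\lambda_j:=1$ otherwise. The scales are
\begin{equation}\label{eq:scales}
m_0:=1,\qquad m_{j+1}:=\frac{\delta Lm_j^2}{\lambda_j}\quad(0\le j<d).
\end{equation}
Thus $m_0<m_1<\dots<m_d\le L^{2^d-1}$. A non-empty set $X\subseteq V$ is \emph{small} if $|X|<m_d$. Its \emph{class} is then the $s\in[d]$ for which $m_{s-1}\le|X|<m_s$.

\begin{definition}
An \textbf{envelope} of a small set $X$ of class $s$ consists of one sequence
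\[
Z_0^\tau\supseteq Z_1^\tau\supseteq\dots\supseteq Z_s^\tau=\emptyset
\]
of subsets of $V$ for each $\tau\in\T_s$, such that $X\subseteq Z_0^\tau$ and
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $Z_j^\tau=\bigcap_{\sigma\in\T_j}\cl{Z_j^\tau}{\tau-\sigma}$ for $0\le j<s$;
\item\label{E2} $|Z_0^\tau\setminus Z_j^\tau|\le\frac12\exp(\eps Lm_{j-1})$ for $1\le j\le s$.
\end{enumerate}
\end{definition}

By \ref{E1}, the set $Z^\tau_0$ is $\tau$-closed, and $Z_j^\tau$ is closed with enough room to spare that a nearby set of class $j$ does no harm. By \ref{E2}, there are few other places at which such a set can touch $Z_0^\tau$. The main step of the proof is the following lemma.

\begin{lem}\label{lem:envelope}
Every small set has an envelope.
\end{lem}

For each small set we choose one of its envelopes uniformly at random, independently of all other choices and of the initially infected set. This only serves to make the choices invariant in distribution under the symmetries. For $X$ of class $s$ and $j\in[d]$, put
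\[
H_j(X):=\bigcup_{\tau\in\T_s}\bigl(Z_0^\tau\setminus Z^\tau_{\min\{j,s\}}\bigr),\qquad H(X):=H_d(X).
\]
Then $H_j(X)=H(X)$ for $j\ge s$, and \ref{E2} gives
\begin{equation}\label{eq:Hsize}
|H_j(X)|\le\exp(\eps Lm_{j-1}),\qquad|H(X)|\le\exp(\eps L|X|).
\end{equation}
For a family $\mathcal P$ of small sets we write $H(\mathcal P):=\bigcup_{X\in\mathcal P}H(X)$.

\begin{definition}
Let $j\in[d]$. A \textbf{$j$-chain} is a sequence $X_0,\dots,X_q$ of pairwise disjoint small sets, with $q\ge1$, such that
\begin{enumerate}[label=(\arabic*)]
\item $X_0$ and $X_q$ have class at least $j$, and the other members have class less than $j$;
\item $\dist(H_j(X_{i-1}),H_j(X_i))\le2$ for all $i\in[q]$.
\end{enumerate}
A \textbf{chain} is a $j$-chain for some $j$. It is \textbf{short} if it has at most $2^d$ members. The \textbf{admissible} sets are defined recursively: singletons are admissible, and so is the union of a short chain of admissible sets.
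\end{definition}

The next two lemmas say that the infection is confined unless there is a chain to merge, and that merging creates few sets.

\begin{lem}\label{lem:confine}
If $\mathcal P$ is a family of pairwise disjoint small sets which contains no short chain, then $[\bigcup\mathcal P]\subseteq H(\mathcal P)$.
\end{lem}

\begin{lem}\label{lem:count}
Let $a_m|V|$ be the expected number of admissible sets of size $m$. Then $a_m\le e^{Lm/4}$.
\end{lem}

Together they give a bound for any sufficiently sparse random set.

\begin{prop}\label{prop:lower}
Let $V_0\subseteq V$, and let $A$ be a random subset of $V_0$ such that $\prob{X\subseteq A}\le e^{-L|X|}$ for all $X\subseteq V$. Then, for every $v\in V$,
\[
\prob{v\in[A]}\le e^{-L/2}+|V_0|e^{-Lm_d/2}.
\]
\end{prop}

\begin{proof}
Start with the partition of $A$ into singletons. As long as all parts are small and some of them form a short chain, replace the members of one such chain by their union. Every part is admissible. Suppose that $v\in[A]$. When the procedure stops, either some part has size at least $m_d$, or, by Lemma~\ref{lem:confine}, $v\in H(X)$ for some small part $X$.

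The expected number of admissible $m$-sets containing a given vertex is constant on each orbit of the symmetries. Hence it is at most $2ma_m$. In the same way, by \eqref{eq:Hsize}, the expected number of small admissible $m$-sets $X$ with $v\in H(X)$ is at most $2e^{\eps Lm}a_m$. Since $A\subseteq V_0$ is independent of the envelopes,
\[
\prob{v\in[A]}\le\sum_{m\ge1}2e^{\eps Lm}a_me^{-Lm}+|V_0|\sum_{m\ge m_d}2ma_me^{-Lm}.
\]
Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\Gamma=M_n$ and $F_j:=Lm_j$. By \eqref{eq:scales} we have $F_0=L$ and $F_{2i+2}=\delta^3F_{2i}^4/(\log L)^2$. Hence $F_d$ is a constant multiple of
\begin{equation}\label{eq:f}
f(L):=\frac{L^{4^{r-1}}}{(\log L)^{2(4^{r-1}-1)/3}}.
\end{equation}
For fixed $\kappa>0$ we have $\log(\kappa\Lambda)\sim\alpha\log n$, and therefore
\begin{equation}\label{eq:fLambda}
f(\kappa\Lambda)\sim C_r\kappa^{4^{r-1}}n,
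\end{equation}
where $C_r>0$ depends only on $r$. Take $K:=4^r$ and $L:=\kappa\Lambda$, with $\kappa$ so large that $Lm_d\ge4\log|V|$ for large $n$. Note that $D\le L^K$.

Let $p\le e^{-2L}$. On $M_n$, Proposition~\ref{prop:lower} with $V_0=V$ shows that a given vertex is whp never infected. On $O_n$, apply it to $A=\psi^{-1}(\mathbf A_p)$, which satisfies $\prob{X\subseteq A}\le p^{|X|/2}\le e^{-L|X|}$, and use \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(a)]
Let $\Gamma=Q^D$ with $D=\binom{n+1}2$, let $V_0$ be the image of $\Pi_n$, and let $K:=2^{r+1}$. Now $Lm_d$ is a constant multiple of $L^{2^{r-1}}$. So $Lm_d\ge4\log|V_0|$ if $L=C(n\log n)^{1/2^{r-1}}$ with $C$ large. Every vertex infected by the process on $\Pi_n$ is also infected by the process on $Q^D$, and Proposition~\ref{prop:lower} completes the proof.
\end{proof}

\section{The upper threshold: Proof of Theorems \ref{thm:main}(b) and \ref{thm:perm}(b)}\label{sec:upper}

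In this section and in Section~\ref{sec:auxupper} we write $p=e^{-L}$, where $L$ is sufficiently large. In the \emph{$(a,b)$-process} on $G(k,\ell)$, an upper vertex needs $a$ infected neighbours and a lower vertex needs $b$. Let $P_{a,b}(k,\ell)$ be the probability that $\mathbf A_p$ percolates in this process, and let
\[
c_{a,b}(k,\ell):=-\log P_{a,b}(k,\ell)
\]
be its \emph{cost}. We will bound the cost of a large face in terms of the numbers $f_{a,b}=f_{b,a}$ defined by
\[
f_{1,1}:=L,\qquad f_{a,b}:=\frac{f_{a,b-1}^2}{\log L}\quad(1\le a<b),\qquad f_{a,a}:=f_{a-1,a}^2\quad(a\ge2).
\]
Thus $f_{a,b}$ is $L^{2^{a+b-2}}$ divided by a power of $\log L$. Also $f_{r,r}=f(L)$, with $f$ as in \eqref{eq:f}.

\begin{lem}\label{lem:faces}
Fix $a,b\ge1$ and put $h:=2^{a+b-2}$. There are constants $C,c>0$ such that the following hold for all $k,\ell\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For each fixed $J$, if $|k-\ell|\le J$, then $c_{a,b}(k,\ell)=O(L^h)$.
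\item If $k,\ell\ge L^{3h/4}$, then $c_{a,b}(k,\ell)\le Cf_{a,b}$.
\item If $k,\ell\ge L^{7h/8}$ and $\log N(k,\ell)\ge Cf_{a,b}$, then $1-P_{a,b}(k,\ell)\le\exp(-N(k,\ell)^c)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By monotonicity we may take $L=\kappa\Lambda$ for a small constant $\kappa$. By \eqref{eq:fLambda}, Lemma~\ref{lem:faces}(iii) applies with $a=b=r$ and $k=\ell=n+1$. So whp $\mathbf A_p$ percolates on $M_n$. When it does, $\psi(\mathbf A_p)$ percolates on $O_n$ by \eqref{eq:cover}. The set $\psi(\mathbf A_p)$ contains the vertices of $O_n$ independently, each with probability at most $2p$. The statement follows with $c=\kappa/2$.
\end{proof}

For the permutahedron we need the corresponding estimate for cubes. It comes from the known argument for the upper bound in \eqref{eq:CY}, see \cite{CY}; we include the short proof in Section~\ref{sec:auxupper}. Let $P_a(m)$ be the probability that $\mathbf A_p$ percolates in the $a$-neighbour process on $Q^m$.

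\begin{lem}\label{lem:cubes}
For each $a\ge1$ there are $C,c>0$ such that $P_a(m)\ge\exp(-CL^{2^{a-1}})$ for all $m\ge0$, and $1-P_a(m)\le\exp(-2^{cm})$ for all $m\ge CL^{2^{a-1}}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:perm}(b)]
Let $L=\kappa(n\log n)^{1/2^{r-1}}$ with $\kappa$ small, and let $s_1,\dots,s_n$ be the adjacent transpositions. Call $I\subseteq[n]$ \emph{sparse} if it contains no two consecutive numbers. For sparse $I$, each coset $Q(\pi,I):=\pi\langle s_i:i\in I\rangle$ induces a cube of dimension $|I|$. Every maximal sparse set has at least $n/3$ elements.

We claim that whp both of the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Some $Q(\pi,I)$ with $I$ maximal percolates internally at threshold $r$.
\item Every $Q(\pi,I)$ with $|I|\ge n/4$ percolates internally at threshold $r-1$.
\end{enumerate}
Indeed, a fixed maximal $I$ gives at least $n^{n/2}$ disjoint cubes. By Lemma~\ref{lem:cubes} each of them percolates with probability at least $n^{-n/4}$ if $\kappa$ is small. This gives (1). Since $L^{2^{r-2}}=o(n)$, the same lemma shows that (2) fails with probability at most $(n+1)!\,2^n\exp(-2^{cn/4})=o(1)$.

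Assume (1) and (2). If $Q(\pi,I)$ becomes fully infected, $|I|\ge n/4$ and $I\cup\{j\}$ is sparse, then by (2) so does $Q(\pi,I\cup\{j\})=Q(\pi,I)\cup Q(\pi s_j,I)$. Call $\pi$ \emph{good} if $Q(\pi,I)$ becomes fully infected for some maximal $I$. Given such $\pi$ and $I$, and any $j\in[n]$, remove $j-1$ and $j+1$ from $I$ and extend the rest to a maximal sparse set $I'$ containing $j$. Then $Q(\pi s_j,I')=Q(\pi,I')$ becomes fully infected, so $\pi s_j$ is good. By (1) and the connectedness of $\Pi_n$, every vertex is good.
\end{proof}

\section{Proofs of auxiliary results for the lower threshold}\label{sec:auxlower}

\subsection{Polynomial ranks}
Following \cite{HHQ}, for a type $\pi\ge0$ let $W_\pi$ be the space of all families $g=(g_v)_{v\in V}$ of polynomials in $\mathbb Q[z]$ such that
\[
\deg g_v\le\pi(v)\ \text{ for all }v,\qquad g_v(l)=g_w(l)\ \text{ for every edge $vw$ of direction $l$}.
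\]
If $\pi$ takes a negative value, put $W_\pi:=\{0\}$. We say that $g$ \emph{vanishes} on $S$ if $g_v$ is the zero polynomial for all $v\in S$. Under pointwise multiplication, $W_\pi W_\sigma\subseteq W_{\pi+\sigma}$.

Let $\rk_\pi(S)$ be the dimension of the restriction of $W_\pi$ to $S$. This function is monotone and submodular. For any set function $\rho$ we write $\rho(S\mid Z):=\rho(S\cup Z)-\rho(Z)$. Then $\rk_\pi(S\mid Z)$ is the dimension of the restriction to $S$ of $\{g\in W_\pi:g\text{ vanishes on }Z\}$. In particular, it is non-decreasing in $\pi$.

The set in the next lemma is an analogue of the finite-degree Zariski closure of Nie and Wang \cite{NW}.

\begin{lem}\label{lem:flat}
For $\pi\ge0$ and $Z\subseteq V$, the set $\bar Z:=\{v:\rk_\pi(\{v\}\mid Z)=0\}$ contains $Z$ and is $\pi$-closed.
\end{lem}

\begin{proof}
If $v\notin\bar Z$, then some $g\in W_\pi$ with $g_v\ne0$ vanishes on $Z$, and hence on $\bar Z$. The directions of the edges from $v$ to $\bar Z$ are distinct roots of $g_v$. So there are at most $\pi(v)$ of them.
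\end{proof}

Put $e=\bar e:=1$ on $Q^D$, and put $e:=(1,0)$ and $\bar e:=(0,1)$ on $M_n$.

\begin{lem}\label{lem:mult}
For each $i\in[D]$ there are $u\in W_e$ and $\bar u\in W_{\bar e}$ such that $u_v\ne0$ exactly when $i\in v$, and $\bar u_v\ne0$ exactly when $i\notin v$.
\end{lem}

\begin{proof}
Set $u_v:=0$ if $i\notin v$. If $i\in v$, set $u_v:=z-i$ on $Q^D$, and on $M_n$ set
\[
u_v:=\prod_{m\in v\setminus\{i\}}\frac1{m-i}\quad(v\text{ lower}),\qquad
u_v:=(z-i)\prod_{m\in v\setminus\{i\}}\frac1{m-i}\quad(v\text{ upper}).
\]
(Similar products appear in \cite{MRT}.) Consider an edge from $v$ to $w=v\cup\{l\}$. If $l=i$ or $i\notin w$, then $u_v(l)=u_w(l)=0$. Otherwise $i\in v$. On $Q^D$ we then have $u_v=u_w$. On $M_n$ the factor $l-i$ in $u_w(l)$ cancels the factor with $m=l$, so $u_w(l)=u_v(l)$. Hence $u\in W_e$.

Finally, put $\bar u_v:=u_{[D]\setminus v}$. Complementation preserves directions and exchanges the layers of $M_n$, so $\bar u\in W_{\bar e}$.
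\end{proof}

Until the end of the proof of Lemma~\ref{lem:envelope}, fix $s\in[d]$ and $\tau\in\T_s$, and define
\[
\rho_j:=\sum_{\sigma\in\T_j}\rk_{\tau-\sigma}\qquad(0\le j\le s).
\]
These functions are integer-valued, monotone and submodular, with $\rho_0=\rk_\tau$ and $\rho_s=\rk_0$. Monotonicity in the type gives
\begin{equation}\label{eq:compare}
\rho_{j+1}(S\mid Z)\le2\rho_j(S\mid Z).
\end{equation}

The next lemma is where the parity of $j$ enters. If $\lambda_j=1$, we gain rank from whichever side of a coordinate cut we choose. Otherwise we cannot choose the side.

\begin{lem}\label{lem:cut}
Let $0\le j<s$, $\rho:=\rho_j$ and $\mu:=\rho_{j+1}$. For $T,Z\subseteq V$ and $i\in[D]$, let $T^1:=\{v\in T:i\in v\}$, $T^0:=T\setminus T^1$ and
\[
\Delta^a:=\rho(T\mid Z)-\rho(T^{1-a}\mid Z)\qquad(a=0,1).
\]
\begin{enumerate}[label=(\alph*)]
\item If $\lambda_j=1$, then $\Delta^a\ge\mu(T^a\mid Z)$ for $a=0,1$.
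\item Otherwise, $\Delta^0+\Delta^1\ge\mu(T^0\mid Z)+\mu(T^1\mid Z)-\mu(T\mid Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\Delta^a=\rho(T^a\mid Z\cup T^{1-a})$. Let $u,\bar u$ be as in Lemma~\ref{lem:mult}. If $g\in W_{\pi-e}$ vanishes on $Z$, then $ug\in W_\pi$ vanishes on $Z\cup T^0$. Moreover, multiplication by $u$ is injective on restrictions to $T^1$. Arguing likewise with $\bar u$, we obtain
\begin{equation}\label{eq:cut}
\rk_\pi(T^1\mid Z\cup T^0)\ge\rk_{\pi-e}(T^1\mid Z),\qquad
\rk_\pi(T^0\mid Z\cup T^1)\ge\rk_{\pi-\bar e}(T^0\mid Z).
\end{equation}
On $Q^D$ this is (a). On $M_n$ with $j$ odd, we have $\mu=\rk_\pi$ and $\rho=\rk_{\pi+e}+\rk_{\pi+\bar e}$ for some $\pi$, so (a) follows again.

On $M_n$ with $j$ even, we have $\rho=\rk_\pi$ and $\mu=\mu'+\mu''$, where $\mu'=\rk_{\pi-e}$ and $\mu''=\rk_{\pi-\bar e}$. By \eqref{eq:cut},
\begin{align*}
\Delta^1&\ge\mu'(T^1\mid Z)\ge\mu(T^1\mid Z)-\mu''(T\mid Z),\\
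\Delta^0&\ge\mu''(T^0\mid Z)\ge\mu(T^0\mid Z)-\mu'(T\mid Z).
\end{align*}
Adding these inequalities gives (b).
\end{proof}

We will cut along coordinates supplied by the following fact:
\begin{equation}\label{eq:split}
\text{if $|T|\ge2$, then some $i\in[D]$ satisfies }\min\{|T^0|,|T^1|\}\ge|T|/(2D).
\end{equation}
Otherwise more than $|T|/2\ge1$ members of $T$ would agree with the majority in every coordinate, which is impossible.

\subsection{The growth inequality}
Fix $0\le j<s$, and write $\rho:=\rho_j$, $\mu:=\rho_{j+1}$ and $M:=L^K$.

\begin{definition}
For $x\in\mathbb R$, a pair $(T,Z)$ of subsets of $V$ is \textbf{$x$-robust} if $T\ne\emptyset$, $\mu(\{v\}\mid Z)>0$ for all $v\in T$, and $\mu(T\setminus R\mid Z)=\mu(T\mid Z)$ for every $R\subseteq T$ with $|R|<e^x$.
\end{definition}

An $x$-robust pair has $|T|\ge e^x$, and it is $x'$-robust for all $x'\le x$.

\begin{lem}\label{lem:robust}
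\begin{enumerate}[label=(\alph*)]
\item Suppose that $|F|\ge Me^x$, that $\mu(F\mid Z)\le M$, and that $\mu(\{v\}\mid Z)>0$ for all $v\in F$. Then $(F',Z)$ is $x$-robust for some $F'\subseteq F$.
\item Let $(T,Z)$ be $x$-robust, and let $F\subseteq T$ satisfy $\mu(F\mid Z)<\mu(T\mid Z)$. Put $T':=\{v\in T:\mu(\{v\}\mid Z\cup F)>0\}$. Then $(T',Z\cup F)$ is $x$-robust, and
\[
\mu(T\mid Z)=\mu(F\mid Z)+\mu(T'\mid Z\cup F),\qquad
\rho(T\mid Z)\ge\rho(F\mid Z)+\rho(T'\mid Z\cup F).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For as long as possible, delete from $F$ a set of fewer than $e^x$ vertices whose deletion lowers $\mu(\cdot\mid Z)$. There are at most $M$ deletions, so the final set is non-empty.

(b) By submodularity, adding vertices of $T\setminus T'$ to a superset of $Z\cup F$ does not change $\mu$. Since $F\subseteq T\setminus T'$, it follows that $\mu((T'\setminus R)\cup Z\cup F)=\mu((T\setminus R)\cup Z)$ for all $R\subseteq T'$. This gives the identity, and hence $T'\neq\emptyset$ and the robustness. The inequality is the monotonicity of $\rho$.
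\end{proof}

\begin{lem}\label{lem:growth}
Let $k\ge\sqrt L$, and let $(T,Z)$ be $k$-robust with $\mu(T\mid Z)\le M$. Then
\[
\rho(T\mid Z)\ge\frac{c_0k}{\lambda_j}\,\mu(T\mid Z).
\]
\end{lem}

The proof resembles the inductive proofs of vertex-isoperimetric inequalities in the cube. Either the rank splits into two parts and we gain an entropy term, or all dense subsets have almost full rank and we gain from Lemma~\ref{lem:cut}.

\begin{proof}
Let $t:=\lfloor\log L\rfloor$ if $\lambda_j=1$, and $t:=1$ otherwise. Set $\eta:=L^{-K-2}$ and
\[
b:=\log\frac M\eta=(2K+2)\log L,\quad\theta:=\frac{16Kb}k,\quad
B:=\frac b{\theta\log(1/\theta)},\quad\gamma:=\frac t{4(16K+1)b}.
\]
For large $L$ we have $b\le k/4$ and $\theta\le L^{-1/4}\le1/4$. Consequently $B\log M\le k/4$.

We claim that, for all $x\le k$, every $x$-robust pair $(T,Z)$ with $m:=\mu(T\mid Z)\le M$ satisfies
\begin{equation}\label{eq:claim}
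\rho(T\mid Z)\ge\gamma mE,\qquad\text{where }E:=x-b-B\log m.
\end{equation}
This implies the lemma: for $x=k$ we have $E\ge k/2$, and $\gamma k/2=2c_0tk/\log L\ge c_0k/\lambda_j$.

We prove \eqref{eq:claim} by induction on $|T|$. It is trivial if $E\le0$, so assume that $0<E\le k$. Then $|T|\ge e^x\ge e^b\ge2L$.

\smallskip
\noindent\textbf{Case 1:} \emph{some $F\subseteq T$ is such that $(F,Z)$ is $(x-b)$-robust and $\mu(F\mid Z)\le(1-\theta)m$.}

Write $\mu(F\mid Z)=(1-y)m$, so that $\theta\le y<1$. Let $T'$ be as in Lemma~\ref{lem:robust}(b). Both $F$ and $T'$ are proper subsets of $T$. By that lemma and the induction hypothesis,
\begin{align*}
\rho(T\mid Z)&\ge\gamma(1-y)m(E-b)+\gamma ym\bigl(E+B\log(1/y)\bigr)\\
&=\gamma mE+\gamma m\bigl(By\log(1/y)-b(1-y)\bigr).
\end{align*}
The function $y\log(1/y)/(1-y)$ is increasing on $(0,1)$, so here it is at least $\theta\log(1/\theta)=b/B$. This proves \eqref{eq:claim}.

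\smallskip
\noindent\textbf{Case 2:} \emph{there is no such set.}

Call $F\subseteq T$ \emph{dense} if $|F|\ge\eta|T|$. A dense set has at least $Me^{x-b}$ elements. By Lemma~\ref{lem:robust}(a) it contains a set $F'$ with $(F',Z)$ $(x-b)$-robust. As we are not in Case 1,
\begin{equation}\label{eq:dense1}
\mu(F\mid Z)\ge\mu(F'\mid Z)>(1-\theta)m.
\end{equation}
If moreover $F\ne T$, then the induction hypothesis applies to $F'$ and gives
\begin{equation}\label{eq:dense2}
\rho(F\mid Z)\ge\gamma\mu(F'\mid Z)(E-b)\ge\gamma m(E-\theta k-b)=\gamma mE-\frac{tm}4.
\end{equation}
So it suffices to find a dense set $F\ne T$ with $\rho(T\mid Z)-\rho(F\mid Z)\ge tm/4$.

Suppose that $\lambda_j=1$. Starting from $T$, cut $t$ times as in \eqref{eq:split}, always keeping a larger side. Every set that we keep has size at least $2^{-t}|T|\ge|T|/L\ge2$. Every set that we discard has size at least $|T|/(2DL)\ge\eta|T|$. By Lemma~\ref{lem:cut}(a) and \eqref{eq:dense1}, each cut lowers $\rho(\cdot\mid Z)$ by at least $(1-\theta)m\ge m/4$. The final set is the required $F$.

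Otherwise $t=1$, and we cut once as in \eqref{eq:split}. Both sides are dense. By Lemma~\ref{lem:cut}(b) and \eqref{eq:dense1} we have $\Delta^0+\Delta^1\ge(1-2\theta)m\ge m/2$. Hence one of the two sides is the required $F$.
\end{proof}

\subsection{Constructing envelopes}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
Let $X$ have class $s$, and let $\tau\in\T_s$. Put $w_j:=r^jm_j$. Among all sequences $Z_0\supseteq\dots\supseteq Z_s\supseteq Z_{s+1}=\emptyset$ with $X\subseteq Z_0$, choose one which minimises
\[
\Phi:=\sum_{j=0}^sw_j\,\rho_j(Z_j\mid Z_{j+1})
\]
and, subject to this, maximises $\sum_j|Z_j|$.

Since $\tau\le r-1$, comparison with the sequence $X,\emptyset,\dots,\emptyset$ gives
\begin{equation}\label{eq:Phi}
\Phi\le\rk_\tau(X)\le r|X|<w_s.
\end{equation}
Hence $\rho_s(Z_s)=0$. As $W_0$ contains the constant family $1$, we get $Z_s=\emptyset$.

Next we show that
\begin{equation}\label{eq:noloops}
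\rho_j(\{v\}\mid Z_j)>0\qquad\text{for all }0\le j\le s\text{ and }v\notin Z_j.
\end{equation}
If this fails, add $v$ to each of $Z_0,\dots,Z_j$. The terms of $\Phi$ with index at least $j$ do not change. By submodularity, those with smaller index do not increase. This contradicts the choice of the sequence.

Let $j<s$ and $v\notin Z_j$. By \eqref{eq:noloops} and Lemma~\ref{lem:flat}, there is $\sigma\in\T_j$ with $v\notin\cl{Z_j}{\tau-\sigma}$. This proves \ref{E1}.

For \ref{E2}, let $j<s$ and $S:=Z_j\setminus Z_{j+1}$. For $T\subseteq S$, replacing $Z_{j+1}$ by $Z_{j+1}\cup T$ changes $\Phi$ by $w_{j+1}\rho_{j+1}(T\mid Z_{j+1})-w_j\rho_j(T\mid Z_{j+1})$. By minimality and \eqref{eq:scales},
\begin{equation}\label{eq:stable}
\rho_j(T\mid Z_{j+1})\le\frac{c_0\eps Lm_j}{3\lambda_j}\,\rho_{j+1}(T\mid Z_{j+1})\qquad\text{for all }T\subseteq S.
\end{equation}
Also $\rho_{j+1}(S\mid Z_{j+1})\le2r|X|\le M$, by \eqref{eq:compare} and \eqref{eq:Phi}.

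Put $k:=\eps Lm_j/2\ge\sqrt L$, and suppose that $|S|\ge Me^k$. By \eqref{eq:noloops} and Lemma~\ref{lem:robust}(a), there is $T\subseteq S$ such that $(T,Z_{j+1})$ is $k$-robust. Then Lemma~\ref{lem:growth} contradicts \eqref{eq:stable}. Therefore $|Z_j\setminus Z_{j+1}|<M\exp(\eps Lm_j/2)$ for every $j<s$. Summing these bounds, we obtain for $1\le j\le s$
\[
|Z_0\setminus Z_j|\le dL^K\exp(\eps Lm_{j-1}/2)\le\tfrac12\exp(\eps Lm_{j-1}).\qedhere
\]
\end{proof}

\subsection{Confinement and counting}

\begin{proof}[Proof of Lemma~\ref{lem:confine}]
We first check that $\mathcal P$ contains no chain at all. Otherwise take one with the fewest members, say a $j$-chain. Its inner members $X$ satisfy $H_j(X)=H(X)$. Between any two inner members of the same class $i$ there is one of larger class, since otherwise we would find a shorter $i$-chain. Thus each interval of inner members has a unique member of largest class. By induction on this class there are at most $2^{j-1}-1$ inner members. So the chain is short, a contradiction.

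We now prove by induction on $s\in\{0,\dots,d\}$ that, if $\mathcal P$ contains no chain and its members have class at most $s$, then
\begin{equation}\label{eq:confine}
\cl{\textstyle\bigcup\mathcal P}\tau\subseteq H(\mathcal P)\qquad\text{for all }\tau\in\T_s.
\end{equation}
The case $s=d$ is the lemma. For $s=0$ the family is empty. Let $s\ge1$ and $\tau\in\T_s$.

Join two members $X,Y$ of $\mathcal P$ if $\dist(H(X),H(Y))\le2$. By Lemma~\ref{lem:closed}(c) we may assume that the resulting graph is connected. If no member has class $s$, apply the induction hypothesis with a type in $\T_{s-1}$, which is at most $\tau$. If two members have class $s$, then a shortest path between two such members is an $s$-chain. So we may assume that exactly one member $X$ has class $s$. Write $Z_j:=Z_j^\tau$ for the sets in its envelope.

Let $\mathcal K$ be a component of $\mathcal P\setminus\{X\}$, and let $j<s$ be the largest class in $\mathcal K$. Then
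\begin{equation}\label{eq:far}
\dist(H(\mathcal K),Z_0\setminus Z_j)\ge3.
\end{equation}
Otherwise $\dist(H(Y),H_j(X))\le2$ for some $Y\in\mathcal K$. In that case $X$, followed by a shortest path in $\mathcal K$ from $Y$ to a member of class $j$, would be a $j$-chain.

Define
\[
C_{\mathcal K}:=\bigcap_{\sigma\in\T_j}\Bigl(\cl{Z_j}{\tau-\sigma}\cup\cl{\textstyle\bigcup\mathcal K}\sigma\Bigr).
\]
This set is $\tau$-closed by Lemma~\ref{lem:closed}(a) and (b). By \ref{E1} and the induction hypothesis for $\mathcal K$,
\[
Z_j\cup{\textstyle\bigcup\mathcal K}\subseteq C_{\mathcal K}\subseteq Z_j\cup H(\mathcal K).
\]
Hence $C:=Z_0\cup\bigcup_{\mathcal K}C_{\mathcal K}$ satisfies $\bigcup\mathcal P\subseteq C\subseteq H(\mathcal P)$. It remains to show that $C$ is $\tau$-closed.

Let $v\notin C$. If $v$ has no neighbour in any $H(\mathcal K)$, then all its neighbours in $C$ lie in the $\tau$-closed set $Z_0$. Otherwise $v$ has a neighbour in $H(\mathcal K)$ for exactly one component $\mathcal K$. By \eqref{eq:far}, all its neighbours in $Z_0$ then lie in the corresponding $Z_j$. So all its neighbours in $C$ lie in the $\tau$-closed set $C_{\mathcal K}$. In both cases $v$ has at most $\tau(v)$ neighbours in $C$. This proves \eqref{eq:confine}.
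\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Write $x_+:=\max\{x,0\}$. We show by induction on $m$ that $a_m\le e^{\phi(m)}$, where
\[
\phi(m):=\frac L{4d}\sum_{i=0}^{d-1}(m-m_i)_+\le\frac{Lm}4.
\]
We have $a_1=1$, and every admissible set has size less than $2^dm_d$. So let $2\le m<2^dm_d$. An admissible $m$-set is the union of a short $j$-chain of admissible sets, of sizes $n_0,\dots,n_q$ say. There are $L^{O(1)}$ choices for $j,q,n_0,\dots,n_q$. Fix one, and put $h:=\exp(\eps Lm_{j-1})$.

For each vertex $y$, symmetry and \eqref{eq:Hsize} give
\begin{equation}\label{eq:rooted}
\sum_{|X|=n_i}\prob{X\text{ is admissible and }y\in H_j(X)}\le2ha_{n_i}.
\end{equation}
To specify a chain, first choose $X_0$. Then, for $i=1,\dots,q$, choose a vertex of $H_j(X_{i-1})$, a vertex $y$ within distance two of it, and a set $X_i$ with $y\in H_j(X_i)$. The admissibility of $X$ and the set $H_j(X)$ depend only on the envelopes of subsets of $X$. So the events concerning the disjoint sets $X_0,\dots,X_q$ are independent. By \eqref{eq:Hsize} and \eqref{eq:rooted}, the expected number of these chains is at most
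\[
|V|\bigl(2h^2(D+1)^2\bigr)^q\prod_{i=0}^qa_{n_i}.
\]

Each function $x\mapsto(x-m_i)_+$ is superadditive on $[0,\infty)$. Since $n_0,n_q\ge m_{j-1}$, we also have $\sum_i(n_i-m_{j-1})_+\le m-2m_{j-1}$. Therefore
\[
\sum_{i=0}^q\phi(n_i)\le\phi(m)-\frac{Lm_{j-1}}{4d}.
\]
On the other hand, $h^{2q}\le\exp(2^{d+1}\eps Lm_{j-1})=\exp(Lm_{j-1}/(8d))$. As $D\le L^K$, the induction hypothesis now yields
\[
a_m\le L^{O(1)}\exp\Bigl(\phi(m)-\frac L{8d}\Bigr)\le e^{\phi(m)}.\qedhere
\]
\end{proof}

\section{Proofs of auxiliary results for the upper threshold}\label{sec:auxupper}

Let $k,\ell\ge2$ and $a,b\ge1$. An element of the ground set splits $G(k,\ell)$ into the face $G(k-1,\ell)$ where it is present and the face $G(k,\ell-1)$ where it is absent. Every upper vertex of the first face has a neighbour in the second. Every lower vertex of the second has a neighbour in the first. As the two faces are disjoint,
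\begin{align}
c_{a,b}(k,\ell)&\le c_{a,b}(k,\ell-1)+c_{a-1,b}(k-1,\ell),\label{eq:lstep}\\
c_{a,b}(k,\ell)&\le c_{a,b}(k-1,\ell)+c_{a,b-1}(k,\ell-1).\label{eq:kstep}
\end{align}
We view \eqref{eq:lstep} as an \emph{$\ell$-step} from $(k,\ell-1)$ to $(k,\ell)$, and \eqref{eq:kstep} as a \emph{$k$-step} from $(k-1,\ell)$ to $(k,\ell)$. The \emph{cost} of a step is the last term in the inequality.

We also note that
\begin{equation}\label{eq:fcompare}
f_{a-1,b}\le\frac{f_{a,b-1}}{\log L}\qquad(2\le a<b).
\end{equation}
Equality holds for $b=a+1$, and increasing $b$ by one squares the ratio $f_{a-1,b}/f_{a,b-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:faces}]
We use induction on $a+b$. If $a=b=1$, then $1-P_{1,1}(k,\ell)=(1-p)^{N(k,\ell)}$, which gives all three statements. By symmetry we may now assume that $a\le b$ and $b\ge2$. Put $B:=f_{a,b-1}$, which is $L^{h/2}$ divided by a power of $\log L$. If $a\ge2$, then $f_{a-1,b}\le B$, by symmetry when $a=b$ and by \eqref{eq:fcompare} when $a<b$.

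For (i) and (ii) we follow a path of steps from $(b+1,b+1)$. This starting face has boundedly many vertices, so its cost is $O(L)$. If $a=1$, then all $\ell$-steps have cost zero, because $c_{0,b}(k,\ell)=0$ for $\ell\ge b$. Call a step \emph{free} if it is of this kind, or if the induction hypothesis (iii) applies to its cost.

A step ending at $(k,\ell)$ concerns a face with at least $k+\ell-1$ vertices. Hence the free steps of any path have total cost at most
\[
\sum_{i\ge1}-\log\bigl(1-\exp(-i^{c'})\bigr)=O(1),
\]
where $c'>0$ comes from the induction hypothesis. Since $N(k,\ell)\ge2^{\min\{k,\ell\}}$, there is a constant $C_1$ such that every step starting at a point with $k,\ell\ge C_1B$ is free.

\smallskip
\noindent(i) If $\min\{k,\ell\}\le b$, then the face has bounded size and its cost is $O(L)$. Otherwise follow the diagonal, alternating the two kinds of step, and finish with at most $J$ further steps. Only $O(B)$ steps are not free. Each of them costs $O(L^{h/2})$, by the induction hypothesis (i) with $J+2$ in place of $J$. The total is $O(L^h)$.

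\smallskip
\noindent(ii) First follow the diagonal to $(k_0,k_0)$, where $k_0:=\lceil L^{3h/8}\rceil+1$. By the induction hypothesis (i), this costs $O(L^{7h/8})=o(f_{a,b})$. By the induction hypothesis (ii), every later step costs $O(B)$.

If $a=b$, continue along the diagonal until both parameters are at least $C_1B$. This costs $O(B^2)=O(f_{a,a})$, and all remaining steps are free.

If $a<b$, put
\[
k_1:=\lceil C_2B/\log L\rceil,\qquad\ell_1:=\lceil L^{2h/3}\rceil,
\]
where $C_2$ is a large constant. For large $L$ we have $k_0\le k_1\le L^{h/2}$ and $k_1-1\ge L^{7h/16}$. We proceed in three stages.
\begin{enumerate}[label=(\arabic*)]
\item Follow the diagonal to $(k_1,k_1)$. This costs $O(B^2/\log L)=O(f_{a,b})$.
\item Take $\ell$-steps to $(k_1,\ell_1)$. These steps are free. For $a=1$ this holds by definition. For $a\ge2$ it follows from \eqref{eq:fcompare}, since the faces concerned have at least $2^{k_1-1}$ vertices and $C_2$ is large.
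\item Take any path to $(k,\ell)$. For every face concerned, the logarithm of the number of vertices is at least
\[
\log N(k_1-1,\ell_1-1)\ge(k_1-1)\log(\ell_1/k_1)\ge(k_1-1)\frac h6\log L\ge\frac{C_2B}4.
\]
So these steps are free as well.
\end{enumerate}

\smallskip
\noindent(iii) Write $N:=N(k,\ell)$. Fix $\lfloor k/2\rfloor+\lfloor\ell/2\rfloor$ elements of the ground set, and declare $\lfloor k/2\rfloor$ of them present and the others absent, in all possible ways. By \eqref{eq:third} this gives at least $N^{1/9}$ disjoint faces isomorphic to $G(\lceil k/2\rceil,\lceil\ell/2\rceil)$. If $\log N/f_{a,b}$ is large enough, then by (ii) each of them percolates internally with probability at least $N^{-1/18}$. So one of them does, except with probability at most $\exp(-N^{1/18})$.

For each of these faces, fix an order in which to free the declared elements. This gives at most $N^2$ steps in total. Each step requires a face $G(k',\ell')$ with $k'\ge k/3$ and $\ell'\ge\ell/3$ to percolate internally in the $(a-1,b)$-process or the $(a,b-1)$-process. By \eqref{eq:third} all these steps are free, and each fails with probability at most $\exp(-N^{c'/9})$. Thus
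\[
1-P_{a,b}(k,\ell)\le\exp(-N^{1/18})+N^2\exp(-N^{c'/9})\le\exp(-N^c)
\]
for a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
For $a=1$ we have $1-P_1(m)=(1-p)^{2^m}$, and both bounds follow. Let $a\ge2$. Splitting $Q^{m+1}$ into two halves gives $P_a(m+1)\ge P_a(m)P_{a-1}(m)$, and so
\[
P_a(m)\ge p\prod_{i\ge0}P_{a-1}(i).
\]
By induction, the first $O(L^{2^{a-2}})$ factors are each at least $\exp(-O(L^{2^{a-2}}))$, and the product of the others is bounded away from zero. This proves the first bound.

For the second, let $m\ge C'L^{2^{a-1}}$ with $C'$ large, and partition $Q^m$ into subcubes of dimension $\lceil m/2\rceil$. By the first bound, one of them percolates internally, except with probability at most $\exp(-2^{m/4})$. By induction, all subcubes of dimension at least $m/2$ percolate internally at threshold $a-1$, except with probability at most $3^m\exp(-2^{c'm/2})$. When both events occur, the infection fills $Q^m$ one coordinate at a time.
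\end{proof}

\section{Concluding discussion}\label{sec:discussion}

Theorem~\ref{thm:main} determines $\log p_c$ up to a constant factor. The envelopes lose a constant at every scale, so a leading constant would require a finer description of the critical groups. The first case is already interesting.

\begin{problem}
Does $\log(1/p_c(O_n,2))/(n^{1/4}\sqrt{\log n})$ converge? If so, what is the limit, and is it the same for $M_n$?
\end{problem}

Proposition~\ref{prop:lower} uses nothing about the permutahedron beyond its order and its embedding in a cube. For a fixed constant $K_0$, it gives
\[
p_c(G,r)\ge\exp\bigl(-O\bigl((\log N)^{1/2^{r-1}}\bigr)\bigr)
\]
for every $N$-vertex subgraph $G$ of a hypercube of dimension at most $(\log N)^{K_0}$. This is attained by $Q^n$ and $\Pi_n$, whereas $M_n$ has the exponent $1/4^{r-1}$.

\begin{problem}
For which $\beta>0$ is there a sequence of vertex-transitive subgraphs of hypercubes, with orders $N\to\infty$, such that $\log(1/p_c(G,r))=(\log N)^{\beta+o(1)}$?
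\end{problem}

Finally, the odd graph and the hypercube behave differently for fixed $r$, but alike under the majority rule \cite{CEGK1}.

\begin{problem}
How fast must $r=r(n)$ grow to ensure that $p_c(O_n,r)=(1+o(1))\,p_c(Q^{n+1},r)$?
\end{problem}

\end{document}
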